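\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[cmtip,all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{IntroThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{ex}[thm]{Example}
\newtheorem{IntroRem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\KMW}{\mathbf{K}^{MW}}
\newcommand{\KM}{\mathbf{K}^{M}}
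\newcommand{\KW}{\mathbf{K}^{W}}
\newcommand{\kM}{\mathbf{k}^{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\ri}{[\rho^{-1}]}

\title{Invertible motivic spectra and invertible motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, after inverting the exponential characteristic, every invertible object in Voevodsky's category of motives over a field $k$ is the motive of an invertible motivic spectrum, and that the lifts form a torsor under the Picard group of the Witt ring of $k$. This determines the Picard group of cellular motivic spectra over every field. The proof deforms invertible modules along the Postnikov and $\eta$-adic towers, and then algebraizes the result with the help of the real spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The motivic stable homotopy category $\SH(k)$ of a field $k$ is built so that the spheres $S^{p,q}$ are invertible. Hu \cite{Hu} found further invertible objects, coming from affine quadrics, and began the study of the Picard group $\Pic(\SH(k))$. Most later progress has been made in Voevodsky's category of motives $\DM(k)$, where one can compute with algebraic cycles; see the work of Bachmann \cite{BachQuad}, Bachmann-Vishik \cite{BV} and Vishik \cite{Vishik}. The two settings are related by the homomorphism
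\[
M:\Pic(\SH(k))\to\Pic(\DM(k))
\]
that sends a spectrum to its motive. Bachmann \cite{BachCons} proved that $M$ is injective for perfect fields of finite $2$-cohomological dimension.

This leaves two questions. Does every invertible motive come from an invertible spectrum? And what happens over formally real fields, whose $2$-cohomological dimension is always infinite? The classical analog $\Pic(\SH)\cong\Pic(D(\ZZ))$ is proved by listing the invertible complexes, but no list of the invertible motives is known. We answer both questions, for all fields.

Let $e$ be the exponential characteristic of $k$, let $\Lambda=\ZZ[1/e]$, and write $\SH(k,\Lambda)$ for $\SH(k)[1/e]$. Let $W(k)$ be the Witt ring of $k$.

\begin{IntroThm}\label{thm:Main}
For every field $k$ there is a natural exact sequence
\[
0\to\Pic(W(k))\to\Pic(\SH(k,\Lambda))\xrightarrow{M}\Pic(\DM(k,\Lambda))\to0.
\]
The kernel of $M$ consists of the invertible direct summands of finite sums of copies of the sphere spectrum. If $k$ is not formally real, then $M$ is an isomorphism.
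\end{IntroThm}

We do not compute $\Pic(\DM(k,\Lambda))$. For the subcategory $\SH^{cell}(k,\Lambda)$ of cellular spectra, that is, the localizing subcategory generated by the $S^{p,q}$, we do get a complete answer.

\begin{IntroThm}\label{thm:Cell}
For every field $k$,
\[
\Pic(\SH^{cell}(k,\Lambda))\cong\ZZ^2\oplus\Pic(W(k)),
\]
where $(p,q)\in\ZZ^2$ corresponds to $S^{p,q}$.
\end{IntroThm}

\begin{IntroRem}
The group $\Pic(W(k))$, studied by Fitzgerald \cite{Fitz}, need not vanish. For $k=\RR((t_1))\cdots((t_n))$ it has order $2^{(n-4)2^{n-1}+n+2}$ (example~\ref{ex:Laurent}). Already over $\QQ(t_1,t_2,t_3)$ there is an invertible cellular spectrum which is not a sphere, although its motive is $\ZZ$ and all its real and complex realizations are $S^0$.
\end{IntroRem}

\begin{IntroRem}
The left-hand term in theorem~\ref{thm:Main} has the same origin as the Picard group of the Burnside ring in the exact sequence of Fausk-Lewis-May \cite{FLM} for equivariant spectra. Our form of Nakayama's lemma (lemma~\ref{lem:Nakayama}) adapts the method of \cite{BachCons}, where the lowest homotopy module of a spectrum is tested modulo $\eta$ and at the real points. The use of finite virtual cohomological dimension to control $\eta$-completion follows Bachmann-Hopkins \cite{BH}. For Picard groups in the isotropic cellular category, see \cite{Kum}.
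\end{IntroRem}

We prove the two theorems first, in section~\ref{sec:Main}, assuming three statements about invertible modules. The rest of the paper supplies these statements. Section~\ref{sec:t} recalls the homotopy $t$-structure. In section~\ref{sec:Def} we carry the standard patching and deformation arguments for modules over connective ring spectra over to this $t$-structure; the obstructions vanish because a field has no higher Nisnevich cohomology. This lifts an invertible motive modulo every power of $\eta$. The main point is to pass from such a formal lift to an actual invertible object. We prepare for this in section~\ref{sec:Witt} and carry it out in section~\ref{sec:Alg}, the outcome being proposition~\ref{prop:Witt}.

\begin{IntroRem}
We treat $\SH(k)$ as a symmetric monoidal stable $\infty$-category, with product $\otimes$ and unit $\one$, and ``algebra'' means $E_\infty$-algebra. For an algebra $A$ in motivic spectra, $\Pic(A)$ is the group of isomorphism classes of invertible objects in the category $\Mod_A$ of all $A$-modules. For an ordinary ring such as $W(k)$, $\Pic$ is the usual group of rank one projective modules. Graded sheaves of rings are written in boldface, and are regarded as algebras in motivic spectra.
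\end{IntroRem}

\section{The Picard group}\label{sec:Main}
Suppose for the moment that $k$ is perfect, and let $\sC=\SH(k,\Lambda)$. Connectivity and homotopy objects $\pi_i$ refer to Morel's homotopy $t$-structure, recalled in \S\ref{sec:t}. The motivic cohomology spectrum $H\Lambda$ is a connective algebra in $\sC$. By \cite{RO} and \cite{HKO} there is a symmetric monoidal equivalence $\DM(k,\Lambda)\cong\Mod_{H\Lambda}$, under which $M$ becomes $H\Lambda\otimes-$.

By Morel's theorem \cite{MorelICTP}, the unit $\one\to H\Lambda$ induces on $\pi_0$ the quotient map
\[
\KMW\to\KMW/\eta=\KM
\]
from Milnor-Witt $K$-theory to Milnor $K$-theory; we omit the coefficients $\Lambda$ from the notation. Let $\rho=[-1]\in K_1^{MW}(k)$ and $h=2+\eta\rho$, so that $\eta h=0$. If $e\ne2$, the Milnor conjecture \cite{OVV} gives a cartesian square of surjections \cite{MorelPuiss,GSZ}
\begin{equation}\label{eqn:Square}
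\vcenter{\xymatrix{\KMW\ar[r]\ar[d]&\KW\ar[d]\\ \KM\ar[r]&\kM.}}
\end{equation}
Here $\KW=\KMW/h$ is Witt $K$-theory, whose degree $j$ part is the sheaf $\bI^j$ of $j$th powers of the fundamental ideal, and $\kM=\KW/\eta=\KM/2$. These quotients are taken in the heart.

We will use the following three results.
\begin{enumerate}
\item For a connective algebra $A$ in $\sC$, the map $\Pic(A)\to\Pic(\pi_0A)$ is an isomorphism (proposition~\ref{prop:Postnikov}).
\item The square \eqref{eqn:Square} induces a homotopy cartesian square on the $\infty$-groupoids of invertible modules (proposition~\ref{prop:Patch}).
\item If $e\ne2$ and $\vcd_2(k):=\operatorname{cd}_2(k(\sqrt{-1}))$ is finite, there is an exact sequence
\[
0\to\Pic(W(k))\to\Pic(\KW)\to\Pic(\kM)\to0
\]
(proposition~\ref{prop:Witt}).
\end{enumerate}

The first map in (3) is an instance of a general construction \cite{FLM}. Let $A$ be an algebra. In the homotopy category of $A$-modules, the summands of the modules $A^{\oplus r}$ form a full subcategory, which is equivalent as a tensor category to the category of finitely generated projective modules over the ring $[\one,A]$. This gives an injection
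\begin{equation}\label{eqn:Inj}
\Pic([\one,A])\hookrightarrow\Pic(A),
\end{equation}
compatible with change of $A$ and of $k$.

In characteristic zero, $[\one,\one]$ is the Grothendieck-Witt ring $GW(k)=\ZZ\times_{\ZZ/2}W(k)$. Milnor's Mayer-Vietoris sequence shows that $\Pic(GW(k))\to\Pic(W(k))$ is an isomorphism, so \eqref{eqn:Inj} defines the first map in theorem~\ref{thm:Main}. If $k$ is not formally real, in particular if $e>1$, then $W(k)$ is a local ring and $\Pic(W(k))=0$.

\begin{proof}[Proof of theorem~\ref{thm:Main}]
The categories $\SH(k,\Lambda)$ and $\DM(k,\Lambda)$ are unchanged by passing to the perfect closure of $k$ \cite{EK,CDInt}, so we may assume that $k$ is perfect. Then $k$ is the filtered union of the perfect closures $k_\alpha$ of its finitely generated subfields. Invertible objects are compact, and by continuity \cite{CDBook,CDInt}, the compact objects of $\SH(k,\Lambda)$ and of $\DM(k,\Lambda)$ form the colimit of the corresponding categories over the $k_\alpha$. Thus each of the three Picard groups in the theorem is the colimit of its values on the $k_\alpha$. As $\vcd_2(k_\alpha)$ is finite, we may assume that $\vcd_2(k)$ is finite.

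Applying (1) to $\one$ and to $H\Lambda$ identifies $M$ with
\begin{equation}\label{eqn:Reduced}
\Pic(\KMW)\to\Pic(\KM).
\end{equation}
If $e=2$, then $\rho=0$ and $h=2$ is a unit, so $\eta=0$ and $\KMW=\KM$. This finishes the case $e=2$.

Suppose $e\neq2$. The ring $[\one,\kM]=\ZZ/2$ has only one unit, so (2) gives an isomorphism of groups
\[
\Pic(\KMW)\cong\Pic(\KM)\times_{\Pic(\kM)}\Pic(\KW).
\]
By (3), the map \eqref{eqn:Reduced} is surjective, and base change to $\KW$ identifies its kernel with $\Pic(W(k))$. This kernel is zero if $e>1$. If $e=1$, the subgroup $\Pic(GW(k))$ of $\Pic(\sC)$ lies in $\ker M$, because $\Pic(\ZZ)=0$. It maps isomorphically onto $\Pic(W(k))$ under base change to $\KW$, and is therefore all of $\ker M$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:Cell}]
The objects in $\ker M$ are cellular, and $M$ sends the spheres $S^{p,q}$ to the pairwise nonisomorphic motives $\Lambda(q)[p]$. It therefore suffices to show that the motive $T$ of an invertible object of $\SH^{cell}(k,\Lambda)$ is some $\Lambda(q)[p]$.

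By compactness, $T$ and $T^{-1}$ lie in the thick subcategory generated by the $\Lambda(q)$. The group $\Hom(\Lambda(a),\Lambda(b)[i])$ is zero for $a>b$, and for $a=b$ it is $\Lambda$ if $i=0$ and zero otherwise. Hence each object $U$ of this subcategory has a finite filtration by weight, with uniquely determined layers $C_q(U)\otimes_\Lambda\Lambda(q)$, where $C_q(U)$ is a perfect complex of $\Lambda$-modules (see \cite{HK}). Taking the tensor product of the filtrations of $T$ and $T^{-1}$ gives
\[
\Big(\bigoplus_qC_q(T)\Big)\otimes_\Lambda\Big(\bigoplus_qC_q(T^{-1})\Big)\cong\Lambda.
\]
Thus $\bigoplus_qC_q(T)\cong\Lambda[p]$ for some $p$. This complex is indecomposable, so $T$ has a single layer and $T\cong\Lambda(q)[p]$.
\end{proof}

\begin{ex}\label{ex:Laurent}
Let $k=\RR((t_1))\cdots((t_n))$, $G=(\ZZ/2)^n$ and $N=2^n$. By Springer's theorem $W(k)=\ZZ[G]$, the generators of $G$ being the forms $\langle t_i\rangle$. The order of $\Pic(\ZZ[G])$ is classical (see \cite{Frohlich}), and we recall the count. The characters of $G$ embed $\ZZ[G]$ in $\ZZ^N$ with index $2^{nN/2}$, and the conductor square gives the exact sequence
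\[
1\to\ZZ[G]^\times\to\{\pm1\}^N\to(\ZZ_2^\times)^N/\ZZ_2[G]^\times\to\Pic(\ZZ[G])\to1.
\]
The units have relative measure $2^{-N}$ in $\ZZ_2^N$ and $1/2$ in the local ring $\ZZ_2[G]$, so the third group has order $2^{nN/2-N+1}$. The squares of the coefficients of a unit of $\ZZ[G]$ sum to $1$, so $\ZZ[G]^\times=\pm G$. Therefore
\[
|\Pic(W(k))|=2^{(n-4)2^{n-1}+n+2},
\]
which is greater than $1$ exactly for $n\ge3$. The identity of $\ZZ[G]$ factors through $W(\QQ(t_1,\ldots,t_n))$, so the Picard group of this last ring contains $\Pic(\ZZ[G])$ as a summand. The resulting invertible spectra realize to $S^0$, since a rank one projective $\ZZ$-module is free.
\end{ex}

\begin{rems}
1. Proposition~\ref{prop:Postnikov} gives other comparisons for a perfect field. As $\pi_0\mathrm{MGL}=\KM$ \cite{Hoyois}, invertible $\mathrm{MGL}[1/e]$-modules correspond bijectively to invertible motives. Taking for $A$ the image in $\sC$ of the classical Eilenberg-MacLane spectrum of $\ZZ$, we see that $\sC$ has the same Picard group as the stable $\A^1$-derived category $D_{\A^1}(k,\Lambda)$.

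2. We invert $e$ in order to pass to perfect fields, to identify $\DM$ with a category of modules, and to know that smooth schemes are dualizable. The last fact is only applied to $\KW$-modules, on which an odd characteristic acts invertibly in any case. For a perfect field of odd characteristic, the proof thus gives the integral statement $\Pic(\SH(k))\cong\Pic(H\ZZ)$.
\end{rems}

\section{The homotopy $t$-structure}\label{sec:t}
From now on $k$ is perfect. We write $X_+$ for the suspension spectrum of a smooth $k$-scheme $X$ of finite type, and put $E\{j\}=E\otimes\G_m^{\otimes j}$ for $E\in\sC$ and $j\in\ZZ$. Thus $\eta$ and $\rho$ act as maps $\eta:E\{j+1\}\to E\{j\}$ and $\rho:E\{j\}\to E\{j+1\}$. The objects $X_+\{j\}$ are compact generators of $\sC$, and they are dualizable by a theorem of Riou \cite[Appendix B]{LYZ}.

Let $\pi_i(E)_j$ be the Nisnevich sheaf associated to $X\mapsto[\Sigma^iX_+,E\{j\}]$. The object $E$ is {\em $n$-connective} if $\pi_i(E)_j=0$ for all $i<n$ and all $j$. It is {\em connective} if it is $0$-connective, and {\em bounded below} if it is $n$-connective for some $n$. We use the following facts from \cite{MorelICTP,MorelConn}; see also \cite[\S2]{Hoyois}.
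\begin{enumerate}
\item[(H1)] The connective objects form half of a $t$-structure, and are generated under colimits and extensions by the $X_+\{j\}$. In particular they are closed under $\otimes$. The heart is the category of homotopy modules, and the $\pi_i$ commute with filtered colimits.
\item[(H2)] If $E$ is $n$-connective, then $[\Sigma^iX_+,E\{j\}]=0$ for $i<n-\dim X$. Hence $[\one,\Sigma E]=0$ for connective $E$, and an object which is $n$-connective for all $n$ is zero.
\item[(H3)] If $\pi$ is a homotopy module and $X$ is smooth and connected, then $\pi_j(X)\to\pi_j(k(X))$ is injective.
\end{enumerate}
A commutative monoid in the heart is in a unique way an algebra in $\sC$, and the truncations $\tau_{\le n}A$ of a connective algebra $A$ form a tower of algebras.

\begin{lem}\label{lem:Basic}
Let $A\to B$ be a map of connective algebras, with fiber $J$.\\
1. An invertible $A$-module is compact, and a compact $A$-module is bounded below.\\
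2. If $J$ is connective and $E$ is an $n$-connective $A$-module, then $\pi_nE\to\pi_n(B\otimes_AE)$ is surjective.\\
3. Suppose that $J$ is $1$-connective, and let $E$ be a bounded below $A$-module. If $B\otimes_AE$ is $n$-connective, so is $E$. If $B\otimes_AE\cong B$ as $B$-modules, then $E\cong A$.
\end{lem}

\begin{proof}
The unit of $\Mod_A$ is compact, and the compact objects form the thick subcategory generated by the $A\otimes X_+\{j\}$. This gives (1). For (2), the fiber $J\otimes_AE$ of $E\to B\otimes_AE$ is $n$-connective.

In (3), if $E$ is $i$-connective, this fiber is $(i+1)$-connective, so $\pi_iE\cong\pi_i(B\otimes_AE)$. The first assertion follows by induction on $i$. If $B\otimes_AE\cong B$, then $E$ is connective, and by (H2) the unit $\one\to B$ lifts to $E$. The cofiber $Z$ of the resulting map $A\to E$ is bounded below and satisfies $B\otimes_AZ=0$, so $Z=0$.
\end{proof}

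Inverse limits need not preserve connectivity, but they do so in the following situation. Call a tower $\ldots\to E_2\to E_1$ in $\sC$ {\em stationary} if for all $d,i,j$ there is an $m_0$ such that
\[
[\Sigma^iX_+,E_{m+1}\{j\}]\to[\Sigma^iX_+,E_m\{j\}]
\]
is bijective whenever $m\ge m_0$ and $\dim X\le d$.

\begin{lem}\label{lem:Tower}
The limit of a stationary tower of $n$-connective objects is $n$-connective.
\end{lem}

\begin{proof}
Let $E$ be the limit, and fix $d,i,j$. By the Milnor exact sequence there is an $m$ such that $[\Sigma^iX_+,E\{j\}]\to[\Sigma^iX_+,E_m\{j\}]$ is bijective for all $X$ of dimension at most $d$. Thus $\pi_i(E)_j$ and $\pi_i(E_m)_j$ agree on the small Nisnevich site of each such $X$.
\end{proof}

\section{Patching and deformation}\label{sec:Def}
The arguments in this section are familiar for ordinary connective ring spectra; see \cite[\S7.4]{HA} and \cite[\S16.2]{SAG}. We check that they apply to $\sC$.

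\begin{prop}\label{prop:Patch}
Let $A_0\to A_{01}\leftarrow A_1$ be maps of connective algebras, both surjective on $\pi_0$, and let $A=A_0\times_{A_{01}}A_1$. The symmetric monoidal functor
\[
F:\Mod_A\to\Mod_{A_0}\times_{\Mod_{A_{01}}}\Mod_{A_1}
\]
restricts to an equivalence on bounded below objects, and hence on invertible objects.
\end{prop}

\begin{proof}
Note that $A$ is connective. The right adjoint $G$ of $F$ sends an object $(E_0,E_1,E_{01})$ to $E_0\times_{E_{01}}E_1$. Both functors preserve bounded below objects. The unit $\operatorname{id}\to GF$ is an equivalence, as $\otimes_A$ is exact. It follows that $G$ kills the cofiber of the counit, and it suffices to show that a bounded below object killed by $G$ is zero.

For such an object, $E_0\oplus E_1\to E_{01}$ is an equivalence. Suppose that $E_0$ and $E_1$ are $n$-connective. By lemma~\ref{lem:Basic}(2), each of the two summands $\pi_nE_0$, $\pi_nE_1$ maps onto $\pi_nE_{01}$, so both are zero. By induction and (H2), $E_0=E_1=0$. The statement about invertible objects follows from lemma~\ref{lem:Basic}(1).
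\end{proof}

\begin{lem}\label{lem:SquareZero}
Let $A'\to A$ be either a stage $\tau_{\le n}C\to\tau_{\le n-1}C$, $n\ge1$, in the Postnikov tower of a connective algebra $C$, or a surjection of algebras in the heart whose kernel has square zero. Then every invertible $A$-module $L$ is of the form $A\otimes_{A'}L'$ for an invertible $A'$-module $L'$.
\end{lem}

\begin{proof}
The fiber of $A'\to A$ is $\Sigma^nI$ with $I$ in the heart, where $n=0$ in the second case. The map is an $n$-small extension in the sense of \cite[\S7.4.1]{HA}. By \cite[theorem 7.4.1.26]{HA}, which applies in view of (H1), it is a square-zero extension. This means that $A'=A\times_BA$, where $B=A\oplus\Sigma^{n+1}I$ and the two maps $s,d:A\to B$ are sections of the projection $B\to A$.

The invertible $B$-module $d^*L\otimes_B(s^*L)^{-1}$ becomes trivial over $A$. The fiber of $B\to A$ is $1$-connective, so this module is trivial by lemma~\ref{lem:Basic}(3). We choose an equivalence $d^*L\cong s^*L$ and apply proposition~\ref{prop:Patch}.
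\end{proof}

\begin{prop}\label{prop:Postnikov}
For a connective algebra $A$, the map $\Pic(A)\to\Pic(\pi_0A)$ is an isomorphism.
\end{prop}

\begin{proof}
Injectivity follows from lemma~\ref{lem:Basic}(3). For surjectivity, write $A_m=\tau_{\le m}A$, and let $L_0$ be an invertible $A_0$-module, say $b$-connective. Lemma~\ref{lem:SquareZero} gives invertible $A_m$-modules $L_m$ with equivalences $A_m\otimes_{A_{m+1}}L_{m+1}\cong L_m$. They are $b$-connective by lemma~\ref{lem:Basic}(3). Let $E$ be the $A$-module $\varprojlim L_m$.

For $r\ge m$, the fiber of $L_r\to L_m$ is $(m+b+1)$-connective. For fixed $m$, these fibers form a stationary tower by (H2), so the fiber of $E\to L_m$ is $(m+b+1)$-connective by lemma~\ref{lem:Tower}. In particular $E$ is bounded below. The multiplication $A_m\otimes_AL_m\to L_m$ has a section with cofiber $\Sigma\tau_{>m}A\otimes_AL_m$, so its fiber is $(m+b+2)$-connective. Thus both maps in
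\[
A_0\otimes_AE\to A_0\otimes_AL_m\to A_0\otimes_{A_m}L_m\cong L_0
\]
have $(m+b+1)$-connective fibers. The composition does not depend on $m$, and is therefore an equivalence.

In the same way there is a bounded below $A$-module $E'$ with $A_0\otimes_AE'\cong L_0^{-1}$. Lemma~\ref{lem:Basic}(3) gives $E\otimes_AE'\cong A$, so $E$ is invertible.
\end{proof}

\section{Modules over Witt $K$-theory}\label{sec:Witt}
In this section and the next we assume that $e\ne2$ and that $\vcd_2(k)$ is finite. We write $R=\KW$. The degree $j$ part of $R$ is $\bI^j$, which for $j\le0$ is the sheaf of Witt rings. The element $\eta$ acts as the inclusion $\bI^{j+1}\subset\bI^j$, and $\eta\rho=-2$.

Let $R_n$ be the quotient algebra $R/\eta^nR$ in the heart, so $R_1=\kM$. As $\eta$ is injective, $R_n$ is also the cofiber of $\eta^n:R\{n\}\to R$. For an $R$-module $E$ we put
\[
E/\eta=R_1\otimes_RE,\qquad E\ri=\varinjlim\big(E\xrightarrow{\rho}E\{1\}\xrightarrow{\rho}\cdots\big)=R\ri\otimes_RE,
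\]
and we let $\Gamma E$ be the fiber of $E\to E\ri$. If $E$ is $n$-connective, then so is $E\ri$, and $\Gamma E$ is $(n-1)$-connective.

\subsection{Inverting $\rho$}
Let $S$ be the space of orderings of $k$. It is profinite, and is empty unless $k$ is formally real. We write $C(S,B)$ for the locally constant functions from $S$ to $B$. For $d\in C(S,\ZZ)$, the symbol $\Sigma^d$ denotes the shift which is $\Sigma^i$ over the open and closed subset $d^{-1}(i)$.

\begin{lem}\label{lem:Real}
Taking global sections gives symmetric monoidal equivalences
\[
\Mod_{R\ri}\cong D(C(S,\ZZ)),\qquad\Mod_{R_n\ri}\cong D(C(S,\ZZ/2^n)),
\]
compatible with base change. In each of these categories, an invertible object is isomorphic to $\Sigma^d$ of the unit for a unique $d\in C(S,\ZZ)$.
\end{lem}

\begin{proof}
By Bachmann's theorem \cite{BachReal}, $\SH(k)\ri$ is the symmetric monoidal category of sheaves of spectra on $S$. If $e>1$ it is zero, and there is nothing to prove. As $S$ is profinite, the unit is a compact generator. Hence the modules over an algebra in this category are the modules over its ring spectrum of global sections.

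The global sections of $R\ri$ form the discrete ring $\varinjlim I^j(k)$, the transition maps being multiplication by $-2$. The total signature on $I^j(k)$, divided by $(-2)^j$, identifies this ring with $C(S,\ZZ)$; see \cite{Jacobson}. The global sections of $R_n\ri$ are the cofiber of $(\eta\rho)^n=(-2)^n$ on this ring, that is, $C(S,\ZZ/2^n)$. Finally, these rings are filtered colimits of finite products of copies of $\ZZ$ or $\ZZ/2^n$, and over $\ZZ$ or $\ZZ/2^n$ every invertible complex is a shift of the unit.
\end{proof}

\subsection{Nakayama's lemma}
\begin{Def}
An object $E\in\sC$ is {\em small} if there is a constant $c$ such that
\[
[\Sigma^iX_+,E\{j\}]=0\quad\text{for all $i$, all smooth $X$ and all $j>\dim X+c$.}
\]
An $R$-module $E$ is {\em tame} if it is bounded below and, for each $i$ and each finitely generated field $K$ over $k$, we have $\pi_i(\Gamma E)_j(K)=0$ for all sufficiently large $j$.
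\end{Def}

The small objects form a thick subcategory, closed under $E\mapsto E\{j\}$, and $E\ri=0$ if $E$ is small. If $E$ is small, then so is $E\otimes Y_+$ for every smooth $Y$. Indeed, the dual of $Y_+$ is compact, so it lies in the thick subcategory generated by finitely many objects $Z_+\{a\}$, and we apply the definition to the schemes $X\times Z$. Consequently,
\begin{equation}\label{eqn:Small}
\text{if $\Gamma E$ is small and $F$ is a compact $R$-module, then $\Gamma(F\otimes_RE)$ is small.}
\end{equation}
A bounded below module $E$ with $\Gamma E$ small is tame. The tame modules are closed under taking cofibers and under inverting an integer.

\begin{lem}\label{lem:Compact}
If $F$ is a compact $R$-module, then $\Gamma F$ is small, and $F$ is tame.
\end{lem}

\begin{proof}
By \eqref{eqn:Small} and lemma~\ref{lem:Basic}(1), it suffices to show that $\Gamma R$ is small. Let $K$ be a field over $k$ and take $j>\vcd_2(K)$. Then $I^j(K(\sqrt{-1}))=0$, by the Milnor conjecture and the Arason-Pfister theorem. By \cite[corollary 35.27]{EKM}, it follows that $I^j(K)$ is torsion free and $I^{j+1}(K)=2I^j(K)$. Thus $\rho:I^j(K)\to I^{j+1}(K)$ is bijective.

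Now let $X$ be smooth and take $j>\dim X+\vcd_2(k)$. The above applies to the function field of every connected \'etale $X$-scheme. The kernel and cokernel of $\rho$ are homotopy modules, so (H3) shows that $\rho:\bI^j\to\bI^{j+1}$ is an isomorphism on the small Nisnevich site of $X$. As $[\Sigma^iX_+,R\{j\}]=H^{-i}_{Nis}(X,\bI^j)$, the map $R\to R\ri$ induces a bijection on $[\Sigma^iX_+,(-)\{j\}]$ for all $i$.
\end{proof}

\begin{lem}\label{lem:Nakayama}
Let $E$ be a tame $R$-module. If $E/\eta$ and $E\ri$ are $n$-connective, then so is $E$. In particular, if both vanish then $E=0$.
\end{lem}

\begin{proof}
Suppose that $E$ is $i$-connective for some $i<n$, and let $\pi=\pi_iE$. Let $K$ be a finitely generated field over $k$. As $\pi_i(E\ri)=0$, the module $\pi$ is a quotient of $\pi_i(\Gamma E)$, so $\pi_j(K)=0$ for large $j$. As $\pi_i(E/\eta)=0$, the map $\eta:\pi_{j+1}(K)\to\pi_j(K)$ is surjective for every $j$. Hence $\pi_j(K)=0$ for all $j$, and $\pi=0$ by (H3).
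\end{proof}

\begin{lem}\label{lem:Trivial}
Let $D$ be a tame $R$-module. Suppose that $D/\eta\cong R_1$ as an $R_1$-module, and that $D\ri$ is an invertible $R\ri$-module. Then $D$ is invertible, and is a direct summand of $R\oplus R$.
\end{lem}

\begin{proof}
By lemma~\ref{lem:Real}, $D\ri\cong\Sigma^dR\ri$, and reducing modulo $\eta$ shows that $d=0$. By lemma~\ref{lem:Nakayama}, $D$ is connective. Thus $[\one,\Sigma D\{1\}]=0$, and the generator of $D/\eta$ lifts to a map of $R$-modules $x:R\to D$.

After inverting $\rho$, the map $x$ is multiplication by a function $u\in C(S,\ZZ)$. The values of $u$ are odd, since $x$ is an equivalence modulo $\eta$. Let $m$ be an odd positive integer divisible by all of them. The cofiber $Z$ of $x$ is tame, and $Z[1/m]$ vanishes both modulo $\eta$ and after inverting $\rho$. So $Z[1/m]=0$ by lemma~\ref{lem:Nakayama}, and $D[1/m]\cong R[1/m]$. On the other hand $2\bI^j\subset\bI^{j+1}\subset\bI^j$, so $\rho$ is invertible on $R[1/2]$, and
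\[
D[1/2]\cong D\ri[1/2]\cong R[1/2].
\]
As $2$ and $m$ are coprime, Zariski descent over $\operatorname{Spec}\ZZ$ identifies $\Mod_R$ with $\Mod_{R[1/2]}\times_{\Mod_{R[1/2m]}}\Mod_{R[1/m]}$. Hence $D$ is invertible.

In particular $D$ is compact, so we may clear denominators in the two trivializations and their inverses. This shows that $m^a\cdot\operatorname{id}_D$ and $2^a\cdot\operatorname{id}_D$ factor through $R$ for some $a$. Therefore $\operatorname{id}_D$ factors through $R\oplus R$.
\end{proof}

\section{Algebraization}\label{sec:Alg}
A {\em formal $R$-module} is a sequence of $R_n$-modules $L_n$, $n\ge1$, together with equivalences $R_n\otimes_{R_{n+1}}L_{n+1}\cong L_n$. By lemma~\ref{lem:SquareZero}, each invertible $R_1$-module extends to a formal $R$-module with invertible terms. Two things prevent us from simply taking the limit. It is $2$-adically complete at the orderings of $k$, so it is too large when $k$ is formally real. Also, tensor products do not commute with limits, so invertibility does not pass to the limit for formal reasons. We deal with the first point in lemma~\ref{lem:Lift} and with the second in lemma~\ref{lem:Approx}.

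\begin{lem}\label{lem:Limit}
Let $(L_n)$ be a formal $R$-module and let $\hat L=\varprojlim L_n$. Then $\hat L/\eta\to L_1$ is an equivalence.
\end{lem}

\begin{proof}
The functor $R_1\otimes_R-$ is the cofiber of $\eta$, so it commutes with limits. The fiber of $R_1\otimes_RL_n\to L_1$ is $J_n\otimes_{R_n}L_n$, where $J_n$ is the fiber of the multiplication $R_1\otimes_RR_n\to R_1$. Explicitly,
\[
J_n=\Sigma\ker\big(\eta:R_n\{1\}\to R_n\big)=\Sigma(\eta^{n-1}R/\eta^nR)\{1\}.
\]
The transition map $J_{n+1}\to J_n$ is the suspension of the zero map between two $R_{n+1}$-modules in the heart. Tensoring with $L_{n+1}$ over $R_{n+1}$, we see that the tower of fibers has null transition maps, so its limit is zero.
\end{proof}

\begin{lem}\label{lem:Lift}
For each invertible $R_1$-module $L$ there is a bounded below $R$-module $E$ such that $E/\eta\cong L$, the $R\ri$-module $E\ri$ is invertible, and $\Gamma E$ is small.
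\end{lem}

\begin{proof}
Extend $L=L_1$ to a formal $R$-module $(L_n)$ with invertible terms. By lemma~\ref{lem:Real}, we have $L_n\ri\cong\Sigma^dR_n\ri$ for a function $d$ independent of $n$. Let $N=\Sigma^dR\ri$. Every unit of $C(S,\ZZ/2^n)$ lifts to a unit of $C(S,\ZZ/2^{n+1})$, so we can choose, by induction on $n$, equivalences
\[
L_n\ri\cong R_n\otimes_RN
\]
and homotopies which make them into a map of towers. Put $\hat N=\varprojlim R_n\otimes_RN$, and define $E$ by the cartesian square
\[
\xymatrix{E\ar[r]\ar[d]&N\ar[d]\\ \hat L\ar[r]&\hat N.}
\]
By lemma~\ref{lem:Limit}, the right-hand map is an equivalence modulo $\eta$. Hence $E/\eta\cong\hat L/\eta\cong L$.

The fiber of $E\to N$ is $T=\varprojlim\Gamma L_n$. The fiber of $L_{n+1}\to L_n$ is
\[
(\eta^nR/\eta^{n+1}R)\otimes_{R_{n+1}}L_{n+1}\cong L\{n\}.
\]
Now $L$ is compact over $R_1$, and $R_1$ is compact over $R$, so $L$ is a compact $R$-module. By lemma~\ref{lem:Compact} there is a constant $c$ with
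\[
[\Sigma^iX_+,(\Gamma L)\{n+j\}]=0\quad\text{for all $i$, whenever }n+j>\dim X+c.
\]
This has two consequences. First, all the $\Gamma L_n$ are small with the same constant $c$, so $T$ is small. Second, the tower $(\Gamma L_n)$ is stationary. If $L$ is $b$-connective, then so is each $L_n$, and $T$ is $(b-1)$-connective by lemma~\ref{lem:Tower}.

As $T$ and $N$ are bounded below, so is $E$. As $T\ri=0$ and $\rho$ is invertible on $N$, we have $E\ri\cong N$ and $\Gamma E\cong T$.
\end{proof}

\begin{lem}\label{lem:Approx}
Let $E$ be a tame $R$-module such that $E/\eta$ is compact over $R_1$ and $E\ri$ is compact over $R\ri$. Then for every $m$ there is a compact $R$-module $F$ and a map $F\to E$ with $m$-connective cofiber.
\end{lem}

\begin{proof}
For $m\ll0$ we take $F=0$. Suppose that we have found $F\to E$ with $m$-connective cofiber $Z$. By lemma~\ref{lem:Compact}, $Z$ satisfies the hypotheses imposed on $E$.

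Every section of $\pi_m(Z)_j$ comes, locally in the Nisnevich topology, from a map $\Sigma^mX_+\{-j\}\to Z$. There is thus a sum $P_\infty$ of modules $\Sigma^mR\otimes X_+\{-j\}$ and a map $P_\infty\to Z$ with $(m+1)$-connective cofiber.

Let $B$ be $R_1$ or $R\ri$. Then $\pi_m(B\otimes_RZ)$ is the filtered union of the images $Q_P$ of $\pi_m(B\otimes_RP)$, where $P$ runs over the finite subsums of $P_\infty$. As $B\otimes_RZ$ is a compact $B$-module, the truncation map
\[
B\otimes_RZ\to\Sigma^m\pi_m(B\otimes_RZ)=\varinjlim_P\Sigma^mQ_P
\]
factors through some $\Sigma^mQ_P$. For this $P$ we have $Q_P=\pi_m(B\otimes_RZ)$.

Choose a finite subsum $P$ that works for both values of $B$, and let $Z'$ be the cofiber of $P\to Z$. Then $Z'$ is tame, and $Z'/\eta$ and $Z'\ri$ are $(m+1)$-connective. By lemma~\ref{lem:Nakayama}, so is $Z'$. The fiber of $E\to Z'$ is an extension of $P$ by $F$, hence is compact, and the induction goes through.
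\end{proof}

We can now prove the last of the three results used in \S\ref{sec:Main}.

\begin{prop}\label{prop:Witt}
Let $k$ be a perfect field of characteristic different from $2$, with $\vcd_2(k)$ finite. Then \eqref{eqn:Inj} and reduction modulo $\eta$ give an exact sequence
\[
0\to\Pic(W(k))\to\Pic(\KW)\to\Pic(\kM)\to0.
\]
\end{prop}

\begin{proof}
We have $[\one,R]=W(k)$ and $[\one,R_1]=\ZZ/2$. The first map is therefore injective, and the composition of the two maps factors through $\Pic(\ZZ/2)=0$.

Let $D$ be an invertible $R$-module with $D/\eta\cong R_1$. Both $D$ and $D^{-1}$ are tame by lemma~\ref{lem:Compact}, so they are summands of $R\oplus R$ by lemma~\ref{lem:Trivial}. They correspond to mutually inverse projective $W(k)$-modules. This proves exactness in the middle.

Finally, let $L$ be an invertible $R_1$-module. Let $E$ and $E'$ be the $R$-modules that lemma~\ref{lem:Lift} attaches to $L$ and $L^{-1}$, and put $D=E\otimes_RE'$. Then $D$ is bounded below, $D/\eta\cong R_1$, and $D\ri$ is invertible. We claim that $D$ is tame.

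Suppose that $E'$ is $b$-connective, fix $i$, and take $m>i-b+2$. The module $E$ satisfies the hypotheses of lemma~\ref{lem:Approx}, so there is a map $F\to E$ with $F$ compact and with $m$-connective cofiber. The cofiber of
\[
\Gamma(F\otimes_RE')\to\Gamma D
\]
is then $(m+b-1)$-connective, so this map induces an isomorphism on $\pi_i$. Its source is small by \eqref{eqn:Small}. Hence, for each finitely generated field $K$ over $k$, we have $\pi_i(\Gamma D)_j(K)=0$ for large $j$, which proves the claim.

By lemma~\ref{lem:Trivial}, $D=E\otimes_RE'$ is invertible. Thus $E$ is an invertible $R$-module with $E/\eta\cong L$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BachQuad} T. Bachmann, {\em On the invertibility of motives of affine quadrics}, Doc. Math. {\bf 22} (2017).
\bibitem{BachCons} T. Bachmann, {\em On the conservativity of the functor assigning to a motivic spectrum its motive}, Duke Math. J. {\bf 167} (2018).
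\bibitem{BachReal} T. Bachmann, {\em Motivic and real \'etale stable homotopy theory}, Compos. Math. {\bf 154} (2018).
\bibitem{BH} T. Bachmann, M. J. Hopkins, {\em $\eta$-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.
\bibitem{BV} T. Bachmann, A. Vishik, {\em Motivic equivalence of affine quadrics}, Math. Ann. {\bf 371} (2018).
\bibitem{CDInt} D.-C. Cisinski, F. D\'eglise, {\em Integral mixed motives in equal characteristic}, Doc. Math., Extra volume for A. Merkurjev (2015).
\bibitem{CDBook} D.-C. Cisinski, F. D\'eglise, {\em Triangulated categories of mixed motives}, Springer, 2019.
\bibitem{EKM} R. Elman, N. Karpenko, A. Merkurjev, {\em The algebraic and geometric theory of quadratic forms}, AMS Colloq. Publ. {\bf 56}, 2008.
\bibitem{EK} E. Elmanto, A. A. Khan, {\em Perfection in motivic homotopy theory}, Proc. Lond. Math. Soc. {\bf 120} (2020).
\bibitem{FLM} H. Fausk, L. G. Lewis, J. P. May, {\em The Picard group of equivariant stable homotopy theory}, Adv. Math. {\bf 163} (2001).
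\bibitem{Fitz} R. W. Fitzgerald, {\em Picard groups of Witt rings}, Math. Z. {\bf 206} (1991).
\bibitem{Frohlich} A. Fr\"ohlich, {\em On the classgroup of integral grouprings of finite abelian groups}, Mathematika {\bf 16} (1969); II, {\bf 19} (1972).
\bibitem{GSZ} S. Gille, S. Scully, C. Zhong, {\em Milnor-Witt $K$-groups of local rings}, Adv. Math. {\bf 286} (2016).
\bibitem{Hoyois} M. Hoyois, {\em From algebraic cobordism to motivic cohomology}, J. reine angew. Math. {\bf 702} (2015).
\bibitem{HKO} M. Hoyois, S. Kelly, P. A. {\O}stv{\ae}r, {\em The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. {\bf 19} (2017).
\bibitem{Hu} P. Hu, {\em On the Picard group of the stable $\A^1$-homotopy category}, Topology {\bf 44} (2005).
\bibitem{HK} A. Huber, B. Kahn, {\em The slice filtration and mixed Tate motives}, Compos. Math. {\bf 142} (2006).
\bibitem{Jacobson} J. A. Jacobson, {\em Real cohomology and the powers of the fundamental ideal in the Witt ring}, Ann. K-Theory {\bf 2} (2017).
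\bibitem{Kum} D. Kumallagov, {\em Picard groups and composition nilpotence for finite cellular isotropic spectra}, arXiv:2607.18322.
\bibitem{LYZ} M. Levine, Y. Yang, G. Zhao, {\em Algebraic elliptic cohomology theory and flops I}, with an appendix by J. Riou, Math. Ann. {\bf 375} (2019).
\bibitem{HA} J. Lurie, {\em Higher algebra}, 2017.
\bibitem{SAG} J. Lurie, {\em Spectral algebraic geometry}, 2018.
\bibitem{MorelICTP} F. Morel, {\em An introduction to $\A^1$-homotopy theory}, ICTP Lect. Notes {\bf XV}, 2004.
\bibitem{MorelPuiss} F. Morel, {\em Sur les puissances de l'id\'eal fondamental de l'anneau de Witt}, Comment. Math. Helv. {\bf 79} (2004).
\bibitem{MorelConn} F. Morel, {\em The stable $\A^1$-connectivity theorems}, K-Theory {\bf 35} (2005).
\bibitem{OVV} D. Orlov, A. Vishik, V. Voevodsky, {\em An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. {\bf 165} (2007).
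\bibitem{RO} O. R\"ondigs, P. A. {\O}stv{\ae}r, {\em Modules over motivic cohomology}, Adv. Math. {\bf 219} (2008).
\bibitem{Vishik} A. Vishik, {\em Affine quadrics and the Picard group of the motivic category}, Compos. Math. {\bf 155} (2019).
\end{thebibliography}

\end{document}
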